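\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sharp $A_p$ bound for sparse operators by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp weighted bound for sparse operators, for all $1<p<\infty$, from a telescoping sum and H\"older's inequality. The proof uses no maximal function, Carleson embedding, stopping time, testing condition or extrapolation. It gives Moen's theorem and improves its constant from $pp'2^{\max(p,p')-1}$ to less than $2e\max(p,p')$ for extreme values of $p$, with no loss for any $p$. This order of growth is optimal.
\end{abstract}

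\maketitle

\section{Introduction}

Write $\av{f}_Q=|Q|^{-1}\int_Q f$ and $w(Q)=\int_Q w$. For $1<p<\infty$ and a weight $w$ on $\mathbb R^n$, put
\[
\sigma=w^{1-p'},\qquad [w]_{A_p}=\sup_Q\,\av{w}_Q\av{\sigma}_Q^{p-1}.
\]
A family $\cS$ of cubes from a dyadic grid is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge\eta|Q|$. The associated sparse operator is
\[
T^{\cS}f=\sum_{Q\in\cS}\av{f}_Q\one_Q .
\]

Moen calls $\cS$ sparse if the cubes of $\cS$ strictly inside any $Q\in\cS$ cover at most half of $Q$. Such a family is $\frac12$-sparse, with $E_Q$ the uncovered part. His main theorem \cite[Theorem 3.1]{M} states that, for such families,
\begin{equation}\label{moen}
\|T^{\cS}\|_{L^p(w)\to L^p(w)}\le pp'\,2^{\max(p/p',\,p'/p)}\,[w]_{A_p}^{\max(1,\,p'/p)} .
\end{equation}
By Lerner's sparse domination \cite{Le}, this implies Hyt\"onen's sharp weighted bound for Calder\'on--Zygmund operators \cite{H1}.

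\subsection*{Known proofs}
The simplest proof we know of is that of Cruz-Uribe, Martell and P\'erez \cite{CMP} for $p=2$, as extended to all $p$ by Moen. It is the proof referred to in \cite{H2,La}. Versions of it appear in \cite{LN} and, in 2026, in \cite[Appendix]{HKST}. It has three components.
\begin{enumerate}
\item[(a)] A change of measure and a dualization express the norm through averages with respect to $\sigma$ and $w$.
\item[(b)] For $p\ne2$, an estimate on each cube passes from $\sigma(Q)$ and $w(Q)$ to $\sigma(E_Q)$ and $w(E_Q)$.
\item[(c)] The maximal theorem for an arbitrary measure is applied to $\sigma$ and to $w$. In \cite[Theorem 2.3]{M} it is proved from a weak-type estimate by integrating the distribution function.
\end{enumerate}
The sharp exponent also follows from the stronger mixed $A_p$--$A_\infty$ bounds \cite{HL,H2,GL}. Those proofs are longer and go through two-weight testing theorems.

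\subsection*{What is new}
We give a self-contained proof of the following theorem without (a), (b) or (c). As in \cite{M}, the case $p<2$ follows from the case $p>2$ by the symmetry of $T^{\cS}$.

\begin{theorem}\label{main}
Let $\cS$ be $\eta$-sparse, $1<p<\infty$, $w\in A_p$ and $r=\max(p,p')$. Then
\[
\|T^{\cS}\|_{L^p(w)\to L^p(w)}\le \eta^{-1}\,r\,(r')^{r-1}\,[w]_{A_p}^{\max(1,\,p'/p)} .
\]
\end{theorem}

This contains \eqref{moen}, including its constant. Indeed $r'\le2\le r$, so for $\eta=\frac12$ our constant is
\[
2r(r')^{r-1}=2\,rr'\,(r')^{r-2}\le rr'\,2^{r-1}=pp'\,2^{\max(p/p',\,p'/p)},
\]
with equality only at $p=2$. Moreover $(r')^{r-1}=(1+\frac1{r-1})^{r-1}<e$. So our constant grows linearly in $r$, whereas the one in \eqref{moen} grows exponentially. To our knowledge the proof and the constant are new. The exponent of $[w]_{A_p}$ and the elementary lemma below are known.

Section~\ref{proof} contains the whole proof. Nothing after it is needed for Theorem~\ref{main}.

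\section{The proof}\label{proof}

For a step function $h$ we write $h_Q=\min_Q h$. Sums run over $Q\in\cS$, and integrals are with respect to Lebesgue measure.

\begin{lemma}\label{tel}
If $\cS$ is finite, $h=\sum a_Q\one_Q$ with $a_Q\ge0$, and $s>1$, then
\[
h^s\le s\sum a_Q\,h_Q^{s-1}\,\one_Q .
\]
\end{lemma}

\begin{proof}
Let $Q_1\supset\dots\supset Q_m$ be the cubes of $\cS$ containing a given point. Put $t_0=0$ and $t_k=a_{Q_1}+\dots+a_{Q_k}$. Then $t_k\le h_{Q_k}$, so the mean value theorem gives $t_k^s-t_{k-1}^s\le s\,a_{Q_k}h_{Q_k}^{s-1}$. Sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\ge2$ and $\theta=p'-1=\frac1{p-1}\in(0,1]$. By positivity and monotone convergence we may assume that $0\le f\in L^p(w)$ and that $\cS$ is finite. Discarding cubes that contribute nothing, we may assume that every $\av f_Q$ is positive and that $\cS\neq\emptyset$. Define
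\[
u=T^{\cS}f,\qquad b_Q=u_Q^{p-1}\av{w}_Q,\qquad v=\sum b_Q\one_Q .
\]
The norms $U=\|u\|_{L^p(w)}$ and $V=\|v\|_{L^{p'}(\sigma)}$ are positive and finite.

Apply the lemma to $u$ with $s=p$ and integrate against $w$. Since $w^{1/p}\sigma^{1/p'}=1$, H\"older's inequality gives
\begin{equation}\label{one}
U^p\le p\sum\av{f}_Q\,u_Q^{p-1}\,w(Q)=p\int fv\le p\,\|f\|_{L^p(w)}\,V .
\end{equation}
Apply the lemma to $v$ with $s=p'=1+\theta$ and integrate against $\sigma$. The definition of $[w]_{A_p}$ gives $b_Q^\theta\av{\sigma}_Q\le[w]_{A_p}^\theta u_Q$, so
\begin{equation}\label{two}
V^{1+\theta}\le p'\sum b_Q\,v_Q^\theta\,\sigma(Q)\le p'\,[w]_{A_p}^\theta\sum (u_Qb_Q)^{1-\theta}(u_Qv_Q)^\theta\,|Q| .
\end{equation}
By the definition of $v$ and by sparseness, respectively,
\begin{equation}\label{three}
\sum u_Qb_Q|Q|\le\int uv,\qquad
\sum u_Qv_Q|Q|\le\frac1\eta\sum\int_{E_Q}uv\le\frac1\eta\int uv .
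\end{equation}
By H\"older's inequality, the last sum in \eqref{two} is therefore at most $\eta^{-\theta}\int uv\le\eta^{-\theta}UV$. Cancel $V$ and raise to the power $1/\theta=p-1$ to get
\[
V\le\eta^{-1}(p')^{p-1}[w]_{A_p}U^{p-1}.
\]
Inserting this in \eqref{one} gives $U\le\eta^{-1}p\,(p')^{p-1}[w]_{A_p}\|f\|_{L^p(w)}$, as required.

For $p<2$, the identity $\int g\,T^{\cS}f=\int f\,T^{\cS}g$ shows that $T^{\cS}$ has the same norm on $L^p(w)$ and on $L^{p'}(\sigma)$. Apply the case just proved, noting that $[\sigma]_{A_{p'}}=[w]_{A_p}^{p'/p}$.
\end{proof}

\section{Comments on the proof}

Lemma~\ref{tel} is the summation by parts familiar from the inequalities of Hardy and Copson. Dyadic forms of it are standard in two-weight theory; see \cite{COV} and \cite[Lemma 2.7]{HV}. Hyt\"onen \cite[\S5]{H2} uses a related inequality to verify testing conditions. Telescoping followed by cancellation of a norm is also a classical route to the dual form of Doob's inequality (cf.\ \cite{G}). So the factors $p$ in \eqref{one} and $p'$ in \eqref{two} have the same origin as those in \eqref{moen}.

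The new step is to apply the lemma directly to the pair $u,v$ and to close the estimate with the unweighted integral $\int uv$. Because $v$ is built from the \emph{minima} of $u$, the numbers $u_Q$ and $v_Q$ are dominated on $Q$ by $u$ and $v$ themselves. No maximal function is needed to dominate them.

The $A_p$ condition is used once, in its defining form, and it removes both weights from the sum in \eqref{two}. Sparseness is used once, for Lebesgue measure. The quantities $w(E_Q)$ and $\sigma(E_Q)$ never occur. This also explains the better constant. Step (b) raises the inequality $|Q|\le2|E_Q|$ to the power $p-1$. In our proof only the second sum in \eqref{three} needs sparseness, and that sum enters with the exponent $1/(p-1)$.

\section{Complements}

\subsection*{The growth in $p$ is optimal}
The next example shows that, for $\eta=\frac12$, the constant in Theorem~\ref{main} is within a factor $2e$ of the best possible one, for every $p$.

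\begin{proposition}
There is a family $\cS$, sparse in Moen's sense, such that $\|T^{\cS}\|_{L^p\to L^p}>pp'$ for all $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $Q_0=[0,1)^n$ and $\cS_0=\{Q_0\}$. Form $\cS_{k+1}$ by choosing half of the dyadic children of each cube in $\cS_k$. Put $\cS=\bigcup_k\cS_k$ and $N=\sum\one_Q$. For $j\ge1$, we have $N=k+j$ on a fraction $2^{-j}$ of each $Q\in\cS_k$.

For $1<\lambda<2^{1/p}$ let $f=\lambda^N\one_{Q_0}\in L^p$. Then $\av f_Q=\lambda^{k+1}/(2-\lambda)$ for $Q\in\cS_k$. Summing over $0\le k<N$ gives
\[
T^{\cS}f=\frac{\lambda}{(\lambda-1)(2-\lambda)}\,(f-\one_{Q_0}).
\]
As $\lambda\uparrow2^{1/p}$ we have $\|f\|_p\to\infty$. Since $1-2^{-t}\le t\log2$, it follows that
\[
\|T^{\cS}\|_{L^p\to L^p}\ge\frac1{2(1-2^{-1/p})(1-2^{-1/p'})}\ge\frac{pp'}{2(\log2)^2}>pp'.\qedhere
\]
\end{proof}

\subsection*{Calder\'on--Zygmund operators}
As in \cite{M}, the passage to singular integrals uses sparse domination. We quote Lacey's form of it \cite{La}. Let $T$ be a Calder\'on--Zygmund operator whose kernel has a Dini modulus of continuity. There is a constant $C_T$ such that, for each compactly supported $f\in L^1$, there are at most $3^n$ families $\cS_j$, each $\frac12$-sparse in some dyadic grid, with $|Tf|\le C_T\sum_jT^{\cS_j}|f|$ almost everywhere. Theorem~\ref{main} and density now give
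\[
\|T\|_{L^p(w)\to L^p(w)}\le 2e\,3^nC_T\,\max(p,p')\,[w]_{A_p}^{\max(1,\,p'/p)},\qquad 1<p<\infty .
\]

\subsection*{Fractional operators}
Moen also proves the sparse form of the fractional bound of \cite{LMPT} in a restricted range of exponents \cite[Theorem 3.2]{M}. Our argument gives the same power of the weight characteristic in the same range. Here we do not try to match his numerical constant.

Let $0<\alpha<n$, $1<p<n/\alpha$ and $\frac1q=\frac1p-\frac\alpha n$, and put $\gamma=1-\frac\alpha n=\frac1q+\frac1{p'}$. From now on let
\[
\omega=w^q,\qquad \sigma=w^{-p'},\qquad
A=\sup_Q\av\omega_Q\av\sigma_Q^{q/p'},\qquad
I^{\cS}_\alpha f=\sum|Q|^{\alpha/n}\av f_Q\one_Q .
\]

\begin{proposition}
If $\cS$ is $\eta$-sparse, $A<\infty$ and $\min(p'/q,\,q/p')\le\gamma$, then
\[
\|I_\alpha^{\cS}\|_{L^p(w^p)\to L^q(w^q)}\le C_{p,q,\eta}\,A^{\gamma\max(1,\,p'/q)} .
\]
\end{proposition}

\begin{proof}
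Duality replaces $(p,q,w,A)$ by $(q',p',w^{-1},A^{p'/q})$, so we may assume $p'/q\le\gamma$. Put $s=1/\gamma$ and $\theta=p'/(q\gamma)\le1$. Then $p'=s+\theta$ and $(q-1)\theta=s+q(1-\gamma)\theta$. With the same reductions as before, let
\[
u=I^{\cS}_\alpha f,\qquad b_Q=u_Q^{q-1}\omega(Q)|Q|^{-\gamma},\qquad v=\sum b_Q\one_Q ,
\]
and let $U=\|u\|_{L^q(\omega)}$ and $V=\|v\|_{L^{p'}(\sigma)}$. As in \eqref{one}, we have $U^q\le q\int fv\le q\|f\|_{L^p(w^p)}V$. Since $u_Q^q\,\omega(Q)\le U^q$,
\[
b_Q^\theta\av\sigma_Q
=u_Q^s\,\big(u_Q^q\,\omega(Q)\big)^{(1-\gamma)\theta}\,\av\omega_Q^{p'/q}\av\sigma_Q
\le A^{\gamma\theta}\,U^{(q-1)\theta-s}\,u_Q^s .
\]
Use Lemma~\ref{tel}, the bound $b_Q\le v_Q$, sparseness, and H\"older's inequality $\|uv\|_s\le UV$ to get
\[
V^{s+\theta}\le p'A^{\gamma\theta}U^{(q-1)\theta-s}\sum(u_Qv_Q)^s|Q|
\le\frac{p'}{\eta}\,A^{\gamma\theta}\,U^{(q-1)\theta}\,V^s .
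\]
Thus $V\le(p'/\eta)^{1/\theta}A^\gamma U^{q-1}$, and so $U\le q\,(p'/\eta)^{1/\theta}A^\gamma\|f\|_{L^p(w^p)}$.
\end{proof}

\end{document}
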